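\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\title[An elementary proof of parabolicity for a big mapping class]{An elementary proof that a big mapping class acts parabolically on the nonseparating curve graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{theorintro}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\NC}{\mathcal{NC}}
\newcommand{\NCdagger}{\NC^\dagger}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Fanoni and Hensel on parabolic isometries of the nonseparating curve graph of an infinite-type surface. It uses neither rotation sets nor branched covers.
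\end{abstract}

\maketitle

\section{Introduction}

A mapping class of a finite-type surface either has a power fixing a curve or is pseudo-Anosov \cite{thurston}, and in the second case it has positive translation length on the curve graph \cite{mm1}. In particular it is never parabolic.

Many mapping class groups of infinite-type surfaces also act on Gromov hyperbolic graphs, such as the ray graph \cite{bavard} or the nonseparating curve graph \cite{rasmussen}. Here no comparable classification is available, and it was unclear for some time whether parabolic elements occur. For homeomorphisms acting on the fine curve graph of a closed surface, Bowden, Hensel, Mann, Militon and Webb \cite{bhmmw} showed that they do, and Guih\'eneuf and Militon \cite{gm} characterized them on the torus. Fanoni and Hensel then found an example among big mapping classes. The purpose of this note is to give an elementary proof of their result.

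\begin{theorintro}[Fanoni--Hensel \cite{fh}]\label{thm:main}
Let \(C\) be a Cantor set in a torus \(T\), let \(p_0\in T\ssm C\), and put \(S=T\ssm(C\cup\{p_0\})\). Some homeomorphism \(F\) of \(T\) with \(F(C)=C\) and \(F(p_0)=p_0\) acts parabolically on \(\NCdagger(T)\) and has a mapping class \([F]\) acting parabolically on \(\NC(S)\).
\end{theorintro}

The proof in \cite{fh} excludes hyperbolicity using the characterization of hyperbolic elements by rotation sets \cite[Theorem 1.3]{bhmmw}. It excludes ellipticity using a distance comparison from \cite{bhw}, followed by branched covers and irrational foliations of square-tiled surfaces. Such covers also underlie the non-ellipticity criteria of \cite{bhmmw,gm}.

We keep the example of \cite{fh}, a slowed-down Denjoy suspension, with minor changes. We also keep the division into two claims, but replace both arguments. For the first, we write down for each \(N\) a curve disjoint from its image under \(F^N\). For the second, we observe that suitable powers of \(F\) stretch an arc between two punctures until it almost closes up. After collapsing the arc that closes it, everything can be read off from \(H_1(T;\Z)\).

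The collapsing is a special case of the subsurface projection of Masur and Minsky \cite{mm2} (see \cite{lt} for a version for fine curve graphs). The final limiting argument is the torus case of an argument of Kobayashi \cite{kobayashi} and Luo (see \cite{mm1}). We prove what we need of both.

\section{Preliminaries and notation}

A \emph{curve} is a simple closed curve which is not contractible in \(T\). Among simple closed curves in \(T\) or in \(S\), these are exactly the nonseparating ones. Arcs are embedded.

The vertices of the fine graph \(\NCdagger(T)\) are the curves in \(T\), and two of them are adjacent if they have at most one common point. The vertices of \(\NC(S)\) are the homotopy classes in \(S\) of curves in \(S\), and two of them are adjacent if they have representatives with at most one common point. Allowing one intersection is the usual convention in genus one, where disjointness alone gives disconnected graphs. Our proofs are unaffected if this intersection is required to be transverse.

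Both graphs are connected and Gromov hyperbolic \cite{rasmussen,bhw}. An isometry \(g\) is \emph{parabolic} if one (hence every) orbit is unbounded and the \emph{asymptotic translation length} \(\lim_n d(x,g^nx)/n\), which does not depend on \(x\), is zero. Hyperbolicity plays no role in the proof.

\subsection{Intersections of curves}
We use two standard facts \cite[Section 1.2]{primer}.
\begin{enumerate}
\item[(a)] Two curves on a torus with homology classes \(v,w\in\Z^2\) have at least \(|\det(v,w)|\) common points.
\item[(b)] On a complete hyperbolic surface of finite area, every essential nonperipheral simple closed curve, and every arc joining two distinct cusps, has a unique geodesic representative. These geodesics are simple, and any two distinct ones minimize the number of intersections in their homotopy classes.
\end{enumerate}

\subsection{Denjoy maps}
Fix an irrational number \(\alpha\). Blow up the orbit of \(0\) under the rotation by \(\alpha\) and lift to \(\R\) (see \cite[Section 12.2]{kh}). This gives an increasing homeomorphism \(f\) of \(\R\) and a continuous nondecreasing map \(h\colon\R\to\R\), both commuting with integer translations, such that
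\[h\circ f=h+\alpha\qquad\text{and}\qquad h^{-1}(0)=[-\delta,\delta]\ \text{ for some }\delta>0.\]
The lift \(K\subset\R\) of the invariant Cantor set satisfies \(f(K)=K\) and \(K\cap[-\delta,\delta]=\{\pm\delta\}\).

\section{Proof of Theorem \ref{thm:main}}

By the classification of surfaces \cite{richards}, any two triples \((T,C,p_0)\) as in the theorem are homeomorphic, so we are free to choose one. Let \(G\cong\Z^2\) be the group generated by
\[A(x,y)=(x+1,y)\qquad\text{and}\qquad B(x,y)=(f^{-1}(x),y+1).\]
Let \(T=\R^2/G\), the mapping torus of the Denjoy map, with projection \(\pi\colon\R^2\to T\). We identify \(H_1(T;\Z)\) with \(\Z^2\) so that \(A^mB^n\) corresponds to \((m,n)\). Put
\[C=\pi(K\times\Z)=\pi(K\times\{0\})\qquad\text{and}\qquad p_0=\pi(0,0).\]

The element \(A^mB^n\) sends the strip \([-\delta,\delta]\times\R\) to \(h^{-1}(m-n\alpha)\times\R\), so the translates of this strip are pairwise disjoint. Let \(u\colon\R^2\to[0,1]\) be the \(G\)-invariant function which is given on the strip by
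\[u(x,y)=\min\left\{1,\ \frac{|x|}{\delta}+\frac{|y|}{2}\right\}\]
and equals \(1\) outside its translates. It is continuous, since it equals \(1\) outside the locally finite family of translates of \((-\delta,\delta)\times(-2,2)\). It vanishes exactly at the lifts of \(p_0\), and it equals \(1\) on \(K\times\R\). Define
\[\tilde F(x,y)=\bigl(x,\ y+u(x,y)\bigr).\]
As \(u\) is \(\frac12\)-Lipschitz in \(y\), this map is a bijection of each vertical line. It commutes with \(G\), so it induces a homeomorphism \(F\) of \(T\), and \(F(C)=C\) and \(F(p_0)=p_0\).

\begin{thm}\label{thm:example}
Both \(F\), acting on \(\NCdagger(T)\), and \([F]\), acting on \(\NC(S)\), are parabolic.
\end{thm}

Let \(\gamma=\pi(\R\times\{\frac12\})\), a curve in \(S\) of class \((1,0)\). We establish two claims.

\begin{claim}\label{claim:slow}
For every \(N\geq1\) there is a curve \(\beta\subset S\) disjoint from \(F^N(\beta)\).
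\end{claim}

\begin{claim}\label{claim:unbounded}
The orbits of \(\gamma\) in \(\NCdagger(T)\) and of \([\gamma]\) in \(\NC(S)\) are unbounded.
\end{claim}

By Claim \ref{claim:slow}, the asymptotic translation length on either graph is at most \(1/N\) for every \(N\), so it is zero. Together with Claim \ref{claim:unbounded}, this gives Theorem \ref{thm:example} and hence Theorem \ref{thm:main}.

\begin{proof}[Proof of Claim \ref{claim:slow}]
Choose coprime integers \(m,n\) such that \(\varepsilon=n\alpha-m\) satisfies \(0<|\varepsilon|<1/N\), and set
\[\theta(x,y)=n\,h(x)+\varepsilon y.\]
Then \(\theta\circ A=\theta+n\) and \(\theta\circ B=\theta-m\). The level set \(L=\theta^{-1}(\frac12)\) is the graph of a continuous function of \(x\). It is preserved by the powers of \(A^mB^n\) and moved off itself by all other elements of \(G\). Thus \(\beta=\pi(L)\) is a curve, and all its lifts lie in \(\theta^{-1}(\frac12+\Z)\). It misses \(p_0\), because \(\theta(0,0)=0\).

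It follows that \(\tilde F^N\) raises each point of \(L\) by an amount in \((0,N]\). This changes \(\theta\) by a nonzero amount of absolute value less than \(1\), so \(F^N(\beta)\) is disjoint from \(\beta\).

Finally, \(C\) is covered by the interiors of finitely many disjoint discs of arbitrarily small diameter, and a homeomorphism supported in these discs moves \(\beta\) off \(C\). If the discs are small enough, the new curve still misses \(p_0\) and its own image under \(F^N\).
\end{proof}

For the second claim we need a way to turn paths in the two graphs into chains of homology classes.

\begin{lemma}\label{lem:chain}
Let \(\sigma,\tau\subset T\) be arcs which have the same two endpoints, both in \(C\cup\{p_0\}\), and are otherwise disjoint. Assume that \(\sigma\cup\tau\) is not contractible. Let \(\beta,\beta'\subset S\) be curves with \(\beta\cap\sigma=\emptyset\) and \(\beta'\cap\tau=\emptyset\), at distance at most \(k\) in \(\NCdagger(T)\) or in \(\NC(S)\). Then there are nonzero \(w_0,\dots,w_{k+1}\in H_1(T;\Z)\) such that \(w_0\) is the class of \(\beta\), \(w_{k+1}\) is the class of \(\sigma\cup\tau\), and
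\[|\det(w_i,w_{i+1})|\leq2\qquad\text{for }0\leq i\leq k.\]
\end{lemma}

\begin{proof}
Since the \(w_i\) may repeat, a shorter chain is also sufficient. Consider first a path \(\beta=\beta_0,\dots,\beta_k=\beta'\) in \(\NCdagger(T)\), and append \(\beta_{k+1}=\sigma\cup\tau\). Consecutive curves have at most one common point outside \(\sigma\).

Collapse \(\sigma\) to a point \(*\). The quotient is again a torus, and the collapse identifies the first homology groups. If \(\beta_i\) misses \(\sigma\), let \(\omega_i\) be its image. Otherwise, each component of \(\beta_i\ssm\sigma\) closes up at \(*\) to a simple loop. All but finitely many of these loops lie in a given disc around \(*\), and their classes add up to the nonzero class of \(\beta_i\). Let \(\omega_i\) be one of them with nonzero class.

Let \(w_i\) be the class of \(\omega_i\). Note that \(\omega_0\) and \(\omega_{k+1}\) are the full images of \(\beta\) and \(\sigma\cup\tau\). The curves \(\omega_i\) and \(\omega_{i+1}\) share at most one point besides \(*\), so \(|\det(w_i,w_{i+1})|\leq2\) by (a).

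Now consider a path in \(\NC(S)\). Remove from \(T\) only the two endpoints of \(\sigma\). The resulting surface contains \(S\), and we give it a complete hyperbolic metric of finite area. Replace \(\sigma\), \(\tau\) and the vertices of the path by their geodesic representatives. This does not change the homology classes in \(T\) of the vertices or of \(\sigma\cup\tau\); in particular \(\sigma\) and \(\tau\) remain distinct. By (b), the disjointness assumptions still hold, and consecutive vertices either coincide or meet at most once. After deleting repetitions we have a path in \(\NCdagger(T)\), to which the previous argument applies.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:unbounded}]
Call \(n\geq1\) a \emph{record} if the fractional part of \(n\alpha\) exceeds that of \(j\alpha\) for all \(0<j<n\). These fractional parts accumulate at \(1\), so there are infinitely many records. Fix one and put \(m=\lceil n\alpha\rceil\). Then
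\begin{equation}\label{eq:record}
j\alpha-i\notin[n\alpha-m,\,0]\qquad\text{for all integers \(i,j\) with }0<j<n.
\end{equation}
Consider the arcs
\[\tilde\sigma=[f^n(\delta)-m,\,0]\times\{0\}\qquad\text{and}\qquad\tilde\tau=\tilde F^n\bigl([0,\delta]\times\{0\}\bigr),\]
and their projections \(\sigma\) and \(\tau\). We check that Lemma \ref{lem:chain} applies to them, with \(\beta=\gamma\) and \(\beta'=F^n(\gamma)\).

Since \(h(f^n(\delta)-m)=n\alpha-m\in(-1,0)\), we have \(f^n(\delta)-m\in(-1,0)\), so \(\sigma\) is embedded. So is \(\tau\), since \(\tilde\tau\) lies in the strip. The curve \(\gamma\) misses \(\pi(\R\times\{0\})\). Hence \(\gamma\) misses \(\sigma\), and \(F^n(\gamma)\) misses \(\tau\).

The arc \(\tilde\tau\) is the graph of a function \([0,\delta]\to[0,n]\) which vanishes only at \(0\), and it runs from \((0,0)\) to \((\delta,n)\). The translate \(A^mB^n(\tilde\sigma)\) continues from \((\delta,n)\) to \(A^mB^n(0,0)\). So \(\sigma\) and \(\tau\) both join \(p_0\) to \(\pi(\delta,n)\in C\), and together they form a loop of class \((m,n)\).

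They have no other common point. Indeed, a point of \(\tilde\tau\) that projects into \(\sigma\) has the form \((x,j)\) with \(x\in[0,\delta]\), \(j\in\{0,\dots,n\}\) and
\[f^j(x)-i\in[f^n(\delta)-m,\,0]\qquad\text{for some }i\in\Z.\]
Applying \(h\) gives \(j\alpha-i\in[n\alpha-m,0]\), so \(j=0\) or \(j=n\) by \eqref{eq:record}. If \(j=0\), the point is \((0,0)\). If \(j=n\), then \(i=m\), so \(f^n(x)\geq f^n(\delta)\) and the point is \((\delta,n)\).

Suppose now that one of the two orbits has diameter at most \(k\). For each record \(n\), Lemma \ref{lem:chain} provides nonzero integer vectors
\[w_0(n)=(1,0),\quad w_1(n),\quad\dots,\quad w_{k+1}(n)=(\lceil n\alpha\rceil,n)\]
whose consecutive determinants have absolute value at most \(2\). We show by descending induction on \(i\) that the line \(\R w_i(n)\) converges to \(\R(\alpha,1)\) as \(n\to\infty\). This is clear for \(i=k+1\). If it holds for \(i+1\), then \(\|w_{i+1}(n)\|\to\infty\), because no integer vector spans \(\R(\alpha,1)\). The sine of the angle between \(\R w_i(n)\) and \(\R w_{i+1}(n)\) is at most \(2/\|w_{i+1}(n)\|\), so it holds for \(i\) as well. For \(i=0\) we obtain \(\R(1,0)=\R(\alpha,1)\), a contradiction.
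\end{proof}

\begin{remark}
In the definition of \(u\), replace \(|x|\) by twice the distance from \(x\) to \(J=[-\delta/2,0]\). Then \(F\) fixes \(\pi(J\times\{0\})\) pointwise. Since \(\theta\) vanishes on \(J\times\{0\}\), the proofs are unchanged if \(\{p_0\}\) is replaced by any compact totally disconnected subset of this segment containing \(p_0\). In particular, there is also a parabolic mapping class when \(S\) is a torus with only a Cantor set removed.
\end{remark}

\end{document}
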